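\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\M}{\mathbb M}
\newcommand{\Bf}{\mathfrak B}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Td}{T^d}
\newcommand{\Tnd}{T^{nd}}
\newcommand{\av}{\bar a}
\newcommand{\bv}{\bar b}
\newcommand{\cv}{\bar c}
\newcommand{\dv}{\bar d}
\newcommand{\ev}{\bar e}
\newcommand{\gv}{\bar g}
\newcommand{\hv}{\bar h}
\newcommand{\pv}{\bar p}
\newcommand{\x}{\bar x}
\newcommand{\y}{\bar y}
\newcommand{\z}{\bar z}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\intro}[1]{\textbf{#1}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\scl}{Scl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tp}{tp}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to
0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
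\newcommand{\Case}[1]{\par\smallskip\noindent\textsc{Case #1.}}
\newcommand{\Step}[1]{\par\smallskip\noindent\textsc{Step #1.}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{proviso}{Proviso}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{examples}[lemma]{Examples}

\title{Completeness and codimension for dense pairs\\ of first-order structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T$ be a complete theory with an existential matroid whose dimension is
definable, and let $\Td$ be the theory of its proper dense closed pairs.
Fornasiero proved that $\Td$ is complete if $T$ expands an integral domain.
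Without any algebraic assumption, we prove that $\Td$ is complete if and only
if $T$ is unidimensional and no single definable family contains the germs of
all plane curves. The same criterion holds for dense tuples.

For unidimensional $T$ we find all the completions of $\Td$. If there is more
than one, then the geometry of a pair is either degenerate, or projective over
an interpretable division ring of dimension~$0$. For a geometric expansion of
a group, two dense pairs are elementarily equivalent if and only if they have
the same index.
\end{abstract}

\tableofcontents

\section{Introduction}

An existential matroid on a complete theory $T$ is a pregeometry $\cl$ on a
monster model, whose dependences are witnessed by formulae, and for which
types have independent extensions \cite{fornasiero}. Examples are the
algebraic closure in a geometric theory, and the differential-algebraic
closure in a differentially closed field of characteristic~$0$. A subset $A$
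of a model $B$ is dense if it meets all the definable subsets of $B$ of
dimension~$1$. When the dimension is definable, the pairs $\pair{B,A}$ with
$A$ proper, dense, and closed form an elementary class, whose theory is
denoted by~$\Td$.

The completeness of $\Td$ is due to Robinson \cite{robinson} for real closed
fields, to van den Dries \cite{dries} for o-minimal expansions of ordered
groups, and to Fornasiero \cite{fornasiero} for expansions of integral
domains with an existential matroid; the last paper also treats dense tuples.
The algebraic structure serves to show that $B$ is much bigger than~$A$. The
general completeness theorems for lovely pairs, due to Berenstein and
Vassiliev \cite{BV10} for geometric theories and to Fornasiero \cite{lovely}
for independence relations, put this conclusion among the hypotheses, as an
``extension property''. They single out one completion of $\Td$, but do not
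tell whether there are others.

We determine exactly when $\Td$ is complete, for every $T$ for which $\Td$ is
defined (Theorem~\ref{thm:main}):
\begin{quote}
\emph{$\Td$ is complete if and only if $T$ is unidimensional and has no
universal family of curves.}
\end{quote}
Both conditions refer only to $T$ and its matroid. The first says that no
generic element is orthogonal to a definable set of dimension~$1$. The second
says that no single definable family contains the germs of all plane curves.
We also show that $T$ is unidimensional precisely when the theory of a pair
is determined by its codimension, that is, by the rank of $B$ over $A$ in a
saturated extension. In that case, either the codimension is always infinite,
or each of $1,2,\dotsc,\infty$ occurs. All of this holds for dense tuples too.

We then describe the unidimensional theories for which $\Td$ is incomplete.
They are linear (Proposition~\ref{prop:linear}). Moreover, the geometry of $B$
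over $A$ is definable in the pair, and it is either degenerate, or projective
over a division ring of dimension~$0$ which is already interpretable in~$B$
(Theorem~\ref{thm:geometry}). Hence, $\Td$ is complete for every non-linear
expansion of a group. This includes all expansions of rings without zero
divisors, commutative or not.

For a geometric expansion of a group the answer is particularly simple
(Theorem~\ref{thm:group}). The theory of a dense elementary pair is determined
by the index $[B:A]$, and the finite indices, if any occur, are the positive
powers of one prime power. None occurs if the group has unbounded exponent.
This contains both van den Dries' completeness theorem and the geometric case
of Fornasiero's.

The closest predecessors of the structural results concern strongly minimal
sets. Buechler proved that a pseudoprojective strongly minimal set is locally
projective, using Hrushovski's theorem that a strongly minimal set with an
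$\aleph_1$-categorical proper pair is locally modular; both results are in
\cite{buechler}. See \cite{TW} for $\omega$-categorical simple theories.
In our setting the group configuration theorem is not available, and we use
instead an interchange argument in the spirit of Eckmann and Hilton. The
passage from linearity to the projectivity of the geometry of a pair comes
from \cite{vassiliev,BV10}, and our back-and-forth system is adapted from
\cite{dries,BV10,fornasiero}.

\section{Notations and conventions}

$T$ is a complete theory in a one-sorted language $\Lang$, and $\M$ is a
monster model of~$T$. Models of $T$ are small elementary substructures
of~$\M$, sets of parameters are small, and tuples are finite. The symbols
$\tp$ and $\equiv_C$ refer to~$\Lang$. Unless we say otherwise, ``definable''
means definable in $\Lang$ with parameters.

Let $\cl$ be a finitary matroid on~$\M$. A \intro{Z-application} is a
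multi-valued partial function $f$ from some $\M^m$ to $\M$, definable
\emph{without parameters}, such that $f(\av)\subseteq\cl(\av)$ for
every~$\av$. Z-applications are closed under composition, finite unions, and
the addition of dummy variables. The matroid is \intro{existential} if
$\cl(\emptyset)\neq\M$ and the following hold.
\begin{description}
\item[Definability:] if $b\in\cl(\av)$, then $b\in f(\av)$ for some
Z-application~$f$.
\item[Existence:] if $b\notin\cl(C)$, then for every $D$ some conjugate of $b$
over $C$ lies outside $\cl(CD)$.
\end{description}

We write $\rk$ for the rank and $\ind$ for the independence relation of~$\cl$;
thus, $\av\ind_C D$ means that $\rk(\av/CD)=\rk(\av/C)$. We use the following
facts about existential matroids from \cite[\S3]{fornasiero}. The closure of a
set contains its algebraic closure. For all $\av$, $C$, and $D$ there is
$\av'\equiv_C\av$ with $\av'\ind_C D$. The \intro{dimension} of a
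$C$-definable set $X$, namely $\max\{\rk(\av/C):\av\in X\}$, does not depend
on~$C$. The dimension is \intro{definable} if, for every definable family
$(X_{\av})$ and every $d$, the set $\{\av:\dim X_{\av}=d\}$ is definable; that
set is then definable over the parameters of the family. The dimension is
always definable if $T$ expands a ring without zero divisors.

\begin{proviso}
Throughout the article, $\cl$ is an existential matroid with definable
dimension.
\end{proviso}
This is the hypothesis under which $\Td$ is defined in \cite{fornasiero}.

A set or tuple is \intro{free} over $C$ if none of its members is in the
closure of $C$ and of the other members. A definable subset of $\M$ is
\intro{large} if it has dimension~$1$. The type $\tp(b/C)$ is \intro{generic}
if $b\notin\cl(C)$; equivalently, if all its formulae define large sets. Two
elements $u$ and $v$ are \intro{linked} by $\ev$ if
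$\cl(\ev u)=\cl(\ev v)\neq\cl(\ev)$.

Given a model $B$ and $A\subseteq B$, put $\cl^B(A):=\cl(A)\cap B$. For a
Z-application $f(\z,\x)$, we denote by $f(A;\x)$ the union of the sets
$f(\av,\x)$, computed in $B$, as $\av$ ranges over the tuples from~$A$.
The set $\cl^B(A\x)$ is the directed union of the sets $f(A;\x)$. Hence,
``$y\notin\cl(A\x)$'' is a partial type in $\x y$, without parameters, in the
language with a predicate for~$A$.

\section{Density}

\begin{definition}
Let $B\models T$. A set $A\subseteq B$ is \intro{dense} in $B$ if it meets
every large $B$-definable set, and \intro{closed} in $B$ if $\cl^B(A)=A$.
\end{definition}

Both properties are expressed by first-order schemes. A dense closed set is
an elementary substructure, by the Tarski--Vaught test.

\begin{lemma}\label{lem:density}
Let $A$ be dense and closed in $B$. Let $\cv\subset A$, $\dv\subset B$, and
$\ev\subset\M$ satisfy $\ev\ind_{\cv}\dv$. Then, every formula in
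$\tp(\ev/\cv\dv)$ is satisfied in~$A$. If $\pair{B,A}$ is $\omega$-saturated,
then the whole type is realised in~$A$.
\end{lemma}
\begin{proof}
By passing to an elementary extension of the pair, it suffices to prove the
second assertion. If $e_1\in\cl(\cv)$, then every realisation of
$\tp(e_1/\cv\dv)$ in $B$ lies in~$A$. Otherwise that type is generic, and it
is realised in $A$ by density and saturation. Thus, we may assume that
$e_1\in A$. The remaining coordinates are independent from $\dv$ over
$\cv e_1$, and we conclude by induction.
\end{proof}

\begin{lemma}\label{lem:build}
For every $C$ there are a model $N\supseteq C$ and disjoint dense subsets $I$
and $J$ of $N$, such that $I\cup J$ is free over~$C$.
\end{lemma}
\begin{proof}
Start from a model $N_0\supseteq C$. Given $N_i$, choose two elements in each
large $N_i$-definable set, one for $I$ and one for $J$, each outside the
closure of $N_i$ and of the elements chosen earlier. Let $N_{i+1}$ be a model
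containing $N_i$ and these elements, and put $N:=\bigcup_{i<\omega}N_i$.
\end{proof}

\section{Dense pairs and dense tuples}

\begin{definition}
For $n\geq1$, let $\Tnd$ be the theory of the structures
$\Bf=\pair{B,A_0,\dotsc,A_{n-1}}$ such that $B\models T$,
\[
A_0\subsetneq A_1\subsetneq\dots\subsetneq A_n:=B,
\]
each $A_i$ is closed in $B$, and $A_0$ is dense in~$B$. Put $\Td:=T^{1d}$.

The \intro{codimension} of $\Bf$ is the sequence
$\pair{k_1,\dotsc,k_n}\in\{1,2,\dotsc,\infty\}^n$, where $k_i$ is the rank of
$A_i$ over $A_{i-1}$ in an $\omega$-saturated elementary extension of~$\Bf$.
\end{definition}

The inequality $k_i\geq k$ says that a certain partial type is consistent with
the theory of~$\Bf$. Therefore, the codimension depends only on that theory.
It can exceed the rank computed in $\Bf$ itself, as it does for a pair of
algebraically closed fields of finite transcendence degree.

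\begin{definition}
$T$ is \intro{unidimensional} if, for every $\cv$, every large $\cv$-definable
set $X$, and every $b\notin\cl(\cv)$, some element of $X$ is linked to $b$ by
a tuple containing~$\cv$.
\end{definition}

\begin{definition}
A \intro{curve} is a triple $(x,y;\cv)$ such that $x\notin\cl(\cv)$ and
$y\in\cl(\cv x)$. A Z-application $f$ is a \intro{universal family} if, for
every curve $(x,y;\cv)$, there is $\av$ such that $x\notin\cl(\cv\av)$ and
$y\in f(\av,x)$.
\end{definition}

One should think of $(x,y;\cv)$ as the germ of a $\cv$-definable plane curve
at its generic point $\pair{x,y}$.

\begin{thm}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}
\item $T$ is unidimensional iff any two models of $\Tnd$ with the same
codimension are elementarily equivalent.
\item Assume that $T$ is unidimensional. If $T$ has a universal family, then
every sequence in $\{1,2,\dotsc,\infty\}^n$ is the codimension of a model
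of~$\Tnd$. Otherwise, $\pair{\infty,\dotsc,\infty}$ is the only codimension.
\item $\Tnd$ is complete iff $T$ is unidimensional and has no universal
family.
\end{enumerate}
\end{thm}

The proof is completed in \S\ref{subsec:proof}.

\begin{examples}\label{ex:first}
\begin{enumerate}
\item Every expansion of a group is unidimensional. Given $\cv$, $X$, and $b$,
choose $x\in X\setminus\cl(\cv b)$ and put $e:=xb^{-1}$. Then, $\cv e$ links
$x$ and~$b$.
\item Strongly minimal theories are unidimensional (for $\acl$). A dense
linear order is not, and neither is the disjoint union of two algebraically
closed fields.
\item An infinite set has the universal family $f(a,x):=\{a,x\}$.
\item Let $V$ be an infinite-dimensional vector space over a division
ring~$K$, with the structure induced by the two-sorted structure
$\pair{K,V}$. The linear span is an existential matroid, since linear
bijections are automorphisms. The dimension is definable, since a
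$\cv$-definable set is large iff it is not contained in the span of~$\cv$.
The family $f(a,x):=a+Kx$ is universal.
\end{enumerate}
\end{examples}

\subsection{Unidimensionality}

\begin{proviso}
In this subsection $T$ is unidimensional.
\end{proviso}

In the next lemma the parameters of $X$ need not lie in $\cl(Ab)$. This is
what allows us to treat tuples and pairs at the same time.

\begin{lemma}\label{lem:move}
Let $A$ be dense and closed in $B$, let $\cv\subset B$, and let
$b\in B\setminus\cl(\cv)$. Then, every large $\cv$-definable set $X$ contains
some $x\in B$ with $\cl(Ax)=\cl(Ab)$.
\end{lemma}
\begin{proof}
We first find, in $\M$, some $x\in X$ which is linked to $b$ and satisfies
$bx\ind\cv$. By hypothesis, some $x_0\in X$ is linked to $b$ by a tuple~$\gv$.
If $x_0\in\cl(b)$, take $x:=x_0$.

Otherwise, choose $\gv'b'\equiv_b\gv x_0$ with $\gv'b'\ind_b\cv$. Then
$\gv'bb'\ind\cv$; hence, $\pair{b,b'}$ is free over $\cv$ and
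$b\notin\cl(\cv\gv')$. By hypothesis again, some $x\in X$ is linked to $b'$ by
a tuple $\cv\ev$. We may assume that $\ev x\ind_{\cv b'}\gv'b$. Since
$\ev\ind_{\cv}b'$, we get $\ev\ind_{\cv}\gv'bb'$. Therefore,
$b\notin\cl(\cv\ev\gv')$, and $\cv\ev\gv'$ links $b$ and~$x$. Moreover,
$\pair{b,b'}$ is free over $\cv\ev$, and hence so is $\pair{b,x}$. Thus, $x$
is as required.

Choose $\hv$ linking $b$ and $x$, with $\hv\ind_{bx}\cv$. Then
$\hv bx\ind\cv$, and, since $\hv\ind b$, we have $\hv\ind b\cv$. Take
Z-applications $f$ and $g$ with $x\in f(\hv,b)$ and $b\in g(\hv,x)$. By
Lemma~\ref{lem:density}, there is $\av\subset A$ such that
\[
B\models\exists x\in X\ \bigl(x\in f(\av,b)\ \&\ b\in g(\av,x)\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:outside}
Let $\pair{B,A}\models\Td$ be $\omega$-saturated, and let $\cv\subset B$. If
$B\setminus A\nsubseteq\cl(\cv)$, and in particular if $\cv\subset A$, then
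every generic type over $\cv$ is realised in $B\setminus A$.\qed
\end{corollary}

\begin{definition}
Let $\Bf\models\Tnd$, and put $A_{-1}:=\emptyset$. A \intro{frame} is a tuple
$\cv$, divided into possibly empty blocks $\cv_0,\dotsc,\cv_n$, such that each
$\cv_i$ lies in $A_i$ and is free over $A_{i-1}$. Its \intro{shape} is the
sequence of the lengths of the blocks.
\end{definition}

A frame is free, and $\cv_{i+1}\dots\cv_n$ is free over~$A_i$. Consequently,
\begin{equation}\label{eq:frame}
\cl(\cv)\cap A_i=\cl^B(\cv_0\dots\cv_i).
\end{equation}
If we extend each $\cv_i$ to a basis of $A_i$ over $A_{i-1}$, we obtain a
basis of~$B$. Hence, every frame extends to one whose closure contains a given
tuple from~$B$.

\begin{proposition}\label{prop:bf}
Let $\Bf$ and $\Bf'$ be models of $\Tnd$ with the same codimension. Let $\cv$
and $\cv'$ be frames of the same shape in $\Bf$ and $\Bf'$ respectively. Let
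$\dv\subset\cl^B(\cv)$ and $\dv'\subset B'$ satisfy
$\tp(\cv\dv)=\tp(\cv'\dv')$. Then, $\cv\dv$ and $\cv'\dv'$ have the same type
in the language of~$\Tnd$. In particular, $\Bf$ and $\Bf'$ are elementarily
equivalent.
\end{proposition}
\begin{proof}
We may assume that both structures are $\omega$-saturated. By
\eqref{eq:frame}, the maps $\cv\dv\mapsto\cv'\dv'$ as in the statement
preserve the new predicates. We show that they form a back-and-forth system.
By symmetry, it suffices to add a given $e\in B$ to the domain.

\Case1 $e\in\cl(\cv)$. Append $e$ to $\dv$, and send it to any $e'\in B'$ with
$\tp(\cv\dv e)=\tp(\cv'\dv'e')$.

\Case2 $e\in A_i\setminus\cl(A_{i-1}\cv_i)$ for some~$i$. Appending $e$ to
$\cv_i$ gives a frame, and so $\tp(e/\cv\dv)$ is generic. Let $p$ be the
corresponding type over $\cv'\dv'$. We must realise $p$ in
$A'_i\setminus\cl(A'_{i-1}\cv'_i)$. For $i=0$, use Lemma~\ref{lem:density}.
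For $i>0$, the equality of the codimensions gives some
$b\in A'_i\setminus\cl(A'_{i-1}\cv'_i)$. Appending $b$ to $\cv'_i$ gives a
frame; hence, $b\notin\cl(\cv'\dv')$. By Lemma~\ref{lem:move}, every formula
in $p$ has a solution $x\in B'$ with $\cl(A'_0x)=\cl(A'_0b)$. Such an $x$ lies
in $A'_i\setminus\cl(A'_{i-1}\cv'_i)$, and we conclude by saturation.

\smallskip
An arbitrary $e$ is reached by finitely many applications of Case~2, followed
by Case~1.
\end{proof}

\begin{lemma}\label{lem:universal}
\begin{enumerate}
\item Assume that $T$ has a universal family. For every $k\geq1$ there is a
Z-application $f_k$ such that $\cl^B(A\x)=f_k(A;\x)$, whenever
$\pair{B,A}\models\Td$ and $\x\in B^k$ is free over~$A$. In particular, if
$\rk(B/A)=k$, then $\pair{B,A}$ has codimension~$k$.
\item If some model of $\Td$ has finite codimension, then $T$ has a universal
family.
\item Let $\pair{B,A}\models\Td$ and $x\in B\setminus A$. If
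$\cl^B(Ax)\setminus A\subseteq F(A;x)$ for some Z-application $F$, then $T$
has a universal family.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f_1$ be a universal family, $x\in B\setminus A$, and
$y\in\cl^B(Ax)$. Choose $\cv\subset A$ such that $(x,y;\cv)$ is a curve, and
$\av$ such that $x\notin\cl(\cv\av)$ and $y\in f_1(\av,x)$. Then
$\av\ind_{\cv}xy$, and so $y\in f_1(A;x)$ by Lemma~\ref{lem:density}. For
$k>1$, apply this to the dense closed set $\cl^B(Ax_1\dots x_{k-1})$: we
obtain $f_k$ by substituting a copy of $f_{k-1}$ for each parameter of~$f_1$.
The last assertion holds because the equality $B=f_k(A;\x)$ is preserved in
elementary extensions.

(2) Let $\pair{B,A}$ be $\omega$-saturated, with $\rk(B/A)=k<\infty$. It omits
the partial type saying that a $k$-tuple $\bv$ is free over $A$ and that
$y\notin\cl(A\bv)$. Hence, there is one Z-application $g$ such that
$B=g(A;\bv)$ for every basis $\bv$ of $B$ over~$A$.

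Let $(x,y;\cv)$ be a curve. By Lemma~\ref{lem:density} and
Corollary~\ref{cor:outside}, after conjugating we may assume that
$\cv\subset A$, $x\in B\setminus A$, and $y\in B$. Complete $x$ to a basis
$\bv'x$ over~$A$. Then, $y\in g(\av,\bv',x)$ for some $\av\subset A$, and
$x\notin\cl(\cv\av\bv')$. Thus, $g$ is a universal family.

(3) The pair $\pair{\cl^B(Ax),A}$ is a model of $\Td$, and the given inclusion
is preserved in its elementary extensions. Hence, it has codimension~$1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}

We begin with a construction. Let $\cv$ be a tuple, and let $H_1,\dotsc,H_n$
be disjoint non-empty sets whose union is free over~$\cv$. Apply
Lemma~\ref{lem:build} to $\cv H_1\dots H_n$, and put
\begin{equation}\label{eq:chain}
A_i:=\cl^N(\cv IH_1\dots H_i),\qquad 0\leq i\leq n.
\end{equation}
This gives a model of $\Tnd$ with universe $A_n$, in which $H_i$ is a basis of
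$A_i$ over $A_{i-1}$.

(1) The implication from left to right is Proposition~\ref{prop:bf}.
Conversely, let $\cv$, $X=\phi(\M,\cv)$, and $b$ witness that $T$ is not
unidimensional. By the Exchange Principle,
\begin{equation}\label{eq:orth}
X\cap\cl(Db')\subseteq\cl(D)
\end{equation}
whenever $\cv\subset D$, $b'\equiv_{\cv}b$, and $b'\notin\cl(D)$. In
\eqref{eq:chain}, let the $H_i$ be infinite sets of conjugates of $b$
over~$\cv$. Define a second model of $\Tnd$ by $A'_0:=A_0$ and
$A'_i:=\cl^N(A_iJ)$ for $i\geq1$. Both models have codimension
$\pair{\infty,\dotsc,\infty}$. By \eqref{eq:orth} and induction,
$X\cap A_1\subseteq A_0$. On the other hand, every large $A'_n$-definable set
meets $J$, and $J\subseteq A'_1\setminus A'_0$. Hence, the sentence
\begin{quote}
``for some $\y$, the set defined by $\phi(x,\y)$ is large and is disjoint from
$A_1\setminus A_0$''
\end{quote}
holds in the first model and fails in the second.

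(2) Assume that there is a universal family. Given $k_1,\dotsc,k_n$, use
\eqref{eq:chain} with $H_i$ of cardinality $k_i$ (infinite if $k_i=\infty$).
Each $\pair{A_i,A_{i-1}}$ is a model of $\Td$, of codimension $k_i$ by
Lemma~\ref{lem:universal}(1). If there is no universal family, then, by
Lemma~\ref{lem:universal}(2), in every model of $\Tnd$ each
$\pair{A_i,A_{i-1}}$ has infinite codimension.

(3) follows from (1) and (2).\qed

\subsection{Additional facts}

The quantifier reduction and the existential matroid obtained in
\cite{fornasiero} for integral domains also carry over.

\begin{proposition}
Assume that $T$ is unidimensional.
\begin{enumerate}
\item Modulo any completion of $\Td$, every formula is a Boolean combination
of formulae $\exists\y\,(\y\subset A\ \&\ \psi(\x,\y))$, with $\psi$
in~$\Lang$.
\item Let $\Bf$ be a monster model of a completion of $\Tnd$ with
$k_n=\infty$. Then, $\scl(C):=\cl^B(A_{n-1}C)$ is an existential matroid
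on~$\Bf$, with definable dimension.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $\dv$ and $\dv'$ satisfy the same formulae of the given form in an
$\omega$-saturated pair. Choose a frame $\pair{\av,\dv_1}$ whose closure
contains $\dv$, with $\dv_1$ a subtuple of~$\dv$. By saturation, there is
$\av'\subset A$ with $\tp(\av\dv)=\tp(\av'\dv')$. Dependence over $A$ is
witnessed by formulae of the given form, so $\dv'_1$ is free over~$A$. By
Proposition~\ref{prop:bf}, $\dv$ and $\dv'$ have the same type in the pair.
Conclude by compactness.

(2) Clearly, $\scl$ is a finitary matroid satisfying Definability, and $B$ has
infinite rank for it. Hence, by Lemma~\ref{lem:move},
\begin{itemize}
\item[$(*)$] no large $\Lang$-definable subset of $B$ is contained in
$\scl(\dv)$, for any tuple~$\dv$.
\end{itemize}
Let $b\notin\scl(\cv)$. Choose a frame $\ev$ whose closure contains $\cv$, and
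whose last block is a subtuple of~$\cv$. By Proposition~\ref{prop:bf}, the
following conditions imply that $x\y$ has the same type as $b\cv$ in $\Bf$:
\[
\z\text{ is a frame of the shape of }\ev,\qquad
\tp(x\y\z)=\tp(b\cv\ev),\qquad x\notin\scl(\y).
\]
Together with $(*)$ and compactness, this gives Existence.

Let $\phi(x,\y)$ be a formula of the expanded language. The set $W$ of those
$\cv$ with $\phi(B,\cv)\nsubseteq\scl(\cv)$ is type-definable without
parameters. Let $\cv\in W$, witnessed by $b$, and let $\ev$ be as above. By
compactness, there are a formula $\theta(\z)$ true of $\ev$ and
$\psi\in\tp(b\cv\ev)$, such that $\theta(\z)$, $\psi(x,\y,\z)$, and
$x\notin\scl(\y)$ together imply $\phi(x,\y)$. The formula ``for some $\z$,
$\theta(\z)$ holds and $\psi(B,\y,\z)$ is large'' is true of $\cv$, and by
$(*)$ it implies $\y\in W$. By compactness, $W$ is definable. This is the
definability of the dimension for families of unary sets, from which the
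general case follows \cite[\S3]{fornasiero}.
\end{proof}

\section{Linearity}

\begin{definition}
$T$ is \intro{linear} if, for every curve $(x,y;\cv)$, there are a tuple
$\ev\ind\cv x$ and a single element $d\in\cl(\cv\ev)$, such that
$y\in\cl(\ev dx)$.
\end{definition}

For $\cl=\acl$, this is the weak local modularity of \cite{BV10,BV12}. We can
always take $\ev$ non-empty and free over $\cv x$.

\begin{proposition}\label{prop:linear}
If $T$ is unidimensional and has a universal family, then $T$ is linear.
\end{proposition}
\begin{proof}
A \emph{presentation} of a curve $(x,y;\cv)$ is a pair of tuples
$\pair{\ev,\dv}$ such that
\[
\ev\ind\cv x,\qquad x\notin\cl(\cv\ev\dv),\qquad y\in\cl(\ev\dv x).
\]
The \emph{complexity} of the curve is the least possible length of~$\dv$.
The universal family gives presentations of bounded length, with $\ev$ empty.
Hence, there is a curve $(t^*,s^*;\pv)$ of maximal complexity~$k$.

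It suffices to prove that $k\leq1$. Indeed, every curve then has a
presentation $\pair{\ev,d}$; if $d\notin\cl(\cv\ev)$, then
$d\notin\cl(\cv\ev x)$, and we can append $d$ to~$\ev$. Assume, for a
contradiction, that $k\geq2$. Then $s^*\notin\cl(t^*)$ and
$s^*\notin\cl(\pv)$. Thus, $\pair{t^*,s^*}$ is a free pair linked by~$\pv$.

\begin{claim}\label{cl:linked}
Every free pair $\pair{u,v}$ is linked by some tuple.
\end{claim}
By Theorem~\ref{thm:main}, there is an $\omega$-saturated
$\pair{B,A}\models\Td$ of codimension~$1$. By Lemma~\ref{lem:density} and
Corollary~\ref{cor:outside}, we can realise the type of $\pv t^*s^*$ in $B$
with $\pv\subset A$ and $t^*\notin A$; then also $s^*\notin A$. Hence,
$B\setminus A$ is not contained in the closure of one element. Using
Corollary~\ref{cor:outside} twice, we realise $\tp(uv)$ by two elements of
$B\setminus A$. These are linked by a tuple from $A$, which proves the claim.

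\smallskip
Let $(x_0,y;\cv)$ be an arbitrary curve. We will show that its complexity is
at most~$1$, which is the desired contradiction. We may assume that
$\cv=\pair{x_1,\dotsc,x_r}$ is free, so that $\x:=\pair{x_0,\dotsc,x_r}$ is
free and $y\in\cl(\x)$.

\begin{claim}\label{cl:tree}
There are mutually independent $t,\gv_0,\dotsc,\gv_r$, such that each
$(t,x_i;\gv_i)$ is a curve of complexity~$k$.
\end{claim}
Extend $\x$ to a free tuple by adding an element $t$ and, for each $i\leq r$,
a realisation $\pair{t_i,s_i}$ of $\tp(t^*s^*)$. On the entries of this tuple,
consider the tree formed by the paths $t,t_i,s_i,x_i$. Label the three edges
of the $i$th path by tuples $\hv_i,\pv_i,\hv'_i$, each linking the ends of its
edge, with $\tp(t_is_i\pv_i)=\tp(t^*s^*\pv)$. This is possible by
Claim~\ref{cl:linked}. Choose each label independent, over the ends of its
edge, from all the vertices and the earlier labels.

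The rank of a label over the ends of its edge is one less than its rank over
the empty set. A tree has one more vertex than it has edges. Hence, the rank
of the whole configuration is $1$ plus the sum of the ranks of the labels.
The labels and any one vertex generate the whole configuration; therefore,
they are mutually independent.

Put $\gv_i:=\hv_i\pv_i\hv'_i$. If $\pair{\ev,\dv}$ is a presentation of
$(t,x_i;\gv_i)$, then $\pair{\ev\hv_i\hv'_i,\dv}$ is a presentation of
$(t_i,s_i;\pv_i)$. Hence, $\dv$ has length at least $k$, and the claim is
proved.

\smallskip
Put $\gv:=\gv_0\dots\gv_r$ and $x_{r+1}:=y$. For each $i\leq r+1$, choose a
presentation $\pair{\ev_i,\dv_i}$ of the curve $(t,x_i;\gv)$, with $\dv_i$ of
length at most~$k$. Choose these presentations mutually independent over
$\gv t\x y$. Let $\ev$ be the concatenation of the $\ev_i$, and
$D:=\gv\ev\dv_0\dots\dv_{r+1}$. Since $\x y\subset\cl(\gv t)$, transitivity
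gives $\ev\ind\gv t$ and $t\notin\cl(D)$.

Take conjugates $t^j\x^jy^j$ of $t\x y$ over $D$, for $j=0,\dotsc,k$, with
$\pair{t^0,\dotsc,t^k}$ free over~$D$. Put $E:=\ev t^0\dots t^k$. For
$i\leq r$, call $\pair{x_i^0,\dotsc,x_i^k}$ the $i$th \emph{row}.

\begin{claim}\label{cl:rows}
Any selection of at most $k$ entries from each row is free over~$E$. Each
entry of a row is in the closure of $E$ and of the other $k$ entries of that
row.
\end{claim}
Assume that $x_i^l\in\cl\bigl(E,(x_i^j)_{j\in S}\bigr)$, where $l\notin S$.
Then,
\[
\bigl\langle\,\ev\,(t^j)_{j\neq l},\ (x_i^j)_{j\in S}\,\bigr\rangle
\]
is a presentation of $(t^l,x_i^l;\gv_i)$. By Claim~\ref{cl:tree},
$|S|\geq k$. Thus, any $k$ entries of one row are free over~$E$. The $i$th row
lies in $\cl(E\gv_i)$, and $E,\gv_0,\dotsc,\gv_r$ are mutually independent;
hence, the rows are mutually independent over~$E$. Finally, the $i$th row lies
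in $\cl(E\dv_i)$, so its rank over $E$ is at most~$k$. This proves the claim.

\smallskip
Likewise, $y^0,\dotsc,y^k$ lie in $\cl(E\dv_{r+1})$, and so they are not free
over~$E$. After permuting the superscripts, we may assume that
\begin{equation}\label{eq:y}
y^0\in\cl(Ey^1\dots y^k).
\end{equation}
Let $\cv^{\,0}:=\pair{x_1^0,\dotsc,x_r^0}$, and
\[
F:=E\ \x^3\dots\x^k\ x_0^2\ x_1^1\dots x_r^1
\]
(the tuples $\x^3,\dotsc,\x^k$ are absent if $k=2$). Together, $F$ and $\x^0$
contain exactly $k$ entries from each row. By Claim~\ref{cl:rows}, $\x^0$ is
free over $F$, and
\[
x_0^1\in\cl(Fx_0^0),\qquad x_i^2\in\cl(Fx_i^0)\quad(1\leq i\leq r).
\]
Since $y^j\in\cl(\x^j)$ for every $j$, it follows that $y^1\in\cl(Fx_0^0)$,
that $y^2\in\cl(F\cv^{\,0})$, and that $y^j\in\cl(F)$ for $j\geq3$. By
\eqref{eq:y}, $y^0\in\cl(Fy^2x_0^0)$. Therefore, $\pair{F,y^2}$ is a
presentation of $(x_0^0,y^0;\cv^{\,0})$. This curve is a conjugate of
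$(x_0,y;\cv)$, and we are done.
\end{proof}

\begin{corollary}\label{cor:nonlinear}
If $T$ is not linear, then $\Tnd$ is complete iff $T$ is unidimensional. In
particular, $\Tnd$ is complete if $T$ is a non-linear expansion of a
group.\qed
\end{corollary}

\begin{corollary}
If $T$ expands a ring without zero divisors, not necessarily commutative, then
$\Tnd$ is complete.
\end{corollary}
\begin{proof}
Let $\pair{a,b,x}$ be free, and $y:=ax+b$. Assume that $\ev$ and $d$ witness
linearity for the curve $(x,y;\pair{a,b})$. Take a conjugate $\pair{x',y'}$ of
$\pair{x,y}$ over $\{a,b,d\}\cup\ev$, with $x'\notin\cl(a,b,\ev,x)$. From
$a(x-x')=y-y'$ we see that $a$ and $b$ are definable over $x,y,x',y'$. Hence,
they lie in $\cl(\ev,x,x',d)$. This is absurd, because $\pair{a,b}$ is free
over $\ev,x,x'$.
\end{proof}

\section{The geometry of a pair}\label{sec:geometry}

\begin{proviso}
In this section $T$ is unidimensional, and $\pair{B,A}$ is an
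$\omega$-saturated model of $\Td$ of infinite codimension.
\end{proviso}

A \intro{point} is a set $[x]:=\cl^B(Ax)\setminus A$, with
$x\in B\setminus A$. If $\pair{x,y}$ is free over $A$, the \intro{line} $xy$
is the set of points contained in $\cl^B(Axy)$. Points and lines form the
\intro{geometry} of $B$ over~$A$. A line is \intro{bounded} if, for some
$\pair{x,y}$ spanning it and some Z-application $h$, each of its points meets
$h(A;x,y)$. For instance, finite lines are bounded.

$T$ is \intro{degenerate} if $\cl(C)=\bigcup_{c\in C}\cl(c)$ for every
non-empty~$C$. An interpretable set has \intro{dimension~$0$} if it is the
quotient of a definable set of some dimension $j$ by a definable equivalence
relation all of whose classes have dimension~$j$.

\begin{thm}\label{thm:geometry}
If $T$ is degenerate, then $\Td$ is incomplete iff there is a Z-application
$g$ such that $\cl(x)\setminus\cl(\emptyset)\subseteq g(x)$ for every
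$x\in\M$.

If $T$ is not degenerate, then the following are equivalent:
\begin{enumerate}
\item $\Td$ is incomplete;
\item some line is bounded;
\item the relation $z\in\cl(Axy)$ is definable in $\pair{B,A}$, and the
geometry of $B$ over $A$ is the projective geometry of a vector space over a
division ring $K$, where $K$ is interpretable in the $\Lang$-structure $B$
and has dimension~$0$.
\end{enumerate}
\end{thm}

\subsection{Triangles and traces}

\begin{lemma}\label{lem:triangle}
Assume that $T$ is not degenerate. There is a Z-application $g$ such that, for
every $\pair{u,y}\in B^2$ free over $A$, some $z\in B$ satisfies
\[
z\in g(A;u,y),\qquad u\in g(A;y,z),\qquad y\in g(A;u,z).
\]
In particular, every line has at least three points.
\end{lemma}
\begin{proof}
By saturation, it suffices to find, for each given $\pair{u,y}$, some $z$ such
that each of $u,y,z$ is in the closure of $A$ and of the other two.

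The matroid has a circuit with at least three elements. Hence, there are $\cv$
and $u_0,y_0,z_0$, pairwise free over $\cv$ and of total rank $2$ over~$\cv$.
By Lemma~\ref{lem:density}, we may assume that $\cv\subset A$. Choose a
formula $\rho\in\tp(u_0y_0z_0/\cv)$ which implies that each variable is in the
closure of $\cv$ and of the other two. Put
$Y_{u'}:=\{y':\exists z\,\rho(u',y',z)\}$. The set of $u'$ for which $Y_{u'}$
is large is $\cv$-definable and contains $u_0$; thus, it is large. By
Lemma~\ref{lem:move}, it contains some $u'\in[u]$. Since $y\notin\cl(\cv u')$,
the same lemma gives $y'\in[y]\cap Y_{u'}$. Take $z\in B$ with
$\rho(u',y',z)$.
\end{proof}

Fix $\pair{x,y}\in B^2$ free over $A$, and a Z-application $h$ in $j+2$
variables. Put
\[
U:=\{\pair{\ev,z}\in B^j\times B: z\in h(\ev,x,y)\},\qquad
U_A:=U\cap(A^j\times B).
\]
The \intro{trace} of a set $Z\subseteq U^l$ is $Z\cap(U_A)^l$. We say that $Z$
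is \intro{full} if it is $\Lang$-definable and has dimension $lj$, which is
the greatest possible value.

\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item Every full set has non-empty trace.
\item Every subset of $(U_A)^l$ definable in $\pair{B,A}$ is the trace of an
$\Lang$-definable set. If the former is defined over $xy$, then the latter can
be defined over~$xy$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In $\M$, a full set has a member whose $\ev$-coordinates are free over the
parameters. Apply Lemma~\ref{lem:density} to these coordinates.

(2) Enlarge the parameters to a tuple $\dv$ which contains $xy$, and also a
frame whose closure contains~$\dv$. If the parameters are $xy$, no enlargement
is needed. Let two members of $(U_A)^l$ have the same $\Lang$-type over~$\dv$.
Extend the first block of the frame by a basis, over that block, of the
$\ev$-coordinates of the first member; for the second member, use the
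coordinates in the same positions. By Proposition~\ref{prop:bf}, the two
members have the same type over $\dv$ in the pair. Since $(U_A)^l$ is
definable in the pair, the conclusion follows by compactness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geometry}}

By Theorem~\ref{thm:main}, $\Td$ is incomplete iff $T$ has a universal family.
When it has one, let $f_k$ be as in Lemma~\ref{lem:universal}.

Let $T$ be degenerate. Then, $[x]=\cl^B(x)\setminus\cl(\emptyset)$ for every
$x\in B\setminus A$. If $g$ is as in the statement,
Lemma~\ref{lem:universal}(3) gives a universal family. Conversely, if there is
a universal family, then the relation ``$x\notin A$ and $y\in[x]$'' is
definable in the pair, and it implies $y\in\cl(x)$. By saturation, there is
one $g$ with $[x]\subseteq g(x)$ for all $x\in B\setminus A$. Every generic
type over $\emptyset$ is realised in $B\setminus A$, so $g$ is as required.

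From now on, $T$ is not degenerate.

\smallskip\noindent$(3\Rightarrow2)$
The set $\cl^B(Axy)$ is definable in the pair. By saturation, it is equal to
$h(A;x,y)$ for some~$h$.

\smallskip\noindent$(2\Rightarrow1)$
Let $h$ witness that the line $xy$ is bounded, and let $g$ be given by
Lemma~\ref{lem:triangle}. Let $h^*(\av',x,z')$ be the set
$\{v:z'\in h(\av',x,v)\}$ if this set is not large, and the empty set
otherwise. Since the dimension is definable, $h^*$ is a Z-application, and so
is
\[
F(\av,\av',z,z',x):=\bigcup\{g(\av,v,z):v\in h^*(\av',x,z')\}.
\]
By Lemma~\ref{lem:universal}(3), it suffices to prove that
$[x]\subseteq F(A;x)$.

Let $u\in[x]$. By Lemma~\ref{lem:triangle}, there are $\av\subset A$ and $z$
such that $u\in g(\av,y,z)$, and $[z]$ is a point of the line $xy$ different
from~$[x]$. Choose $\av'\subset A$ and $z'\in[z]\cap h(\av',x,y)$. If
$\{v:z'\in h(\av',x,v)\}$ were large, it would contain some
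$v\notin\cl(\av'xz')$, and the Exchange Principle would give
$z'\in\cl(\av'x)$, which is false. Hence, $y\in h^*(\av',x,z')$ and
$u\in F(\av,\av',z,z',x)$. Take $\cv\subset A$ containing $\av\av'$, with
$u\in\cl(\cv x)$. Since $x\notin\cl(Azz')$, we have $zz'\ind_{\cv}xu$. By
Lemma~\ref{lem:density}, we can replace $z$ and $z'$ by elements of~$A$. Thus,
$u\in F(A;x)$.

\smallskip\noindent$(1\Rightarrow3)$
The relation $z\in\cl(Axy)$ is definable in the pair by means of $f_1$
and~$f_2$. Hence, the geometry is interpretable in the pair. By
Proposition~\ref{prop:linear}, $T$ is linear.

\Step1 \emph{The geometry is projective.}
Let $C\subseteq B$, $x\in B\setminus\cl(AC)$, and $y\in\cl^B(ACx)$. Choose
$\cv\subset A\cup C$ such that $(x,y;\cv)$ is a curve, and let $\ev$ and $d$
witness linearity. Since $\ev\ind\cv xy$, by Lemma~\ref{lem:density} we may
assume that $\ev\subset A$ and $d\in B$. Thus,
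\[
y\in\cl(Adx)\quad\text{for some }d\in\cl^B(AC).
\]
It follows that any two coplanar lines meet, and that the closed sets
containing $A$ correspond to the linear subspaces of the geometry. Every line
has at least three points, and the rank is infinite. By the Veblen--Young
theorem, the geometry is the projective geometry of a vector space over a
division ring~$K$; moreover, $K$ can be taken to be a line with one point
removed, with operations defined from collinearity and finitely many points
(see \cite{baer}).

It remains to interpret $K$ in~$B$. Fix a line $xy$. Given $h$, let $U$ and
$U_A$ be as above, and for each point $P$ of the line put
$U_P:=\{\pair{\ev,z}\in U_A:z\in P\}$. By Lemma~\ref{lem:trace}(2), there is a
relation $R\subseteq U^2$, $\Lang$-definable over $xy$, with trace
$\bigcup_P(U_P\times U_P)$. Write $R(u)$ for its section at $u\in U$. Say that
$P$ is \emph{thick} for $h$ if $U_P$ contains the trace of a full set. By
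Lemma~\ref{lem:trace}(1), this holds iff $U_P$ is non-empty and $R(u)$ is full
for some, equivalently for every, $u\in U_P$. Hence, ``$[z]$ is thick for
$h$'' is a condition on $z$ definable over $xy$ in the pair.

\Step2 \emph{For some $h$, every point of the line is thick.}
Thickness is preserved if we enlarge $h$ or add dummy variables. Hence, by
saturation, it suffices to show that each point $[z]$ is thick for some~$h$.
For $[x]$ and $[y]$, take $h(e,x,y):=\{x,y\}$. For any other point, choose
$\cv\subset A$ such that $(x,y;\cv z)$ is a curve. By linearity, there are
$\ev$ free over $\cv zx$ and $d\in\cl(\cv z\ev)$, such that $y\in\cl(\ev dx)$.
Since $y\notin\cl(\ev x)$, we have $d\in\cl(\ev xy)$. Choose Z-applications
such that
\[
d\in h(\ev,x,y),\qquad d\in h'(\cv,z,\ev),\qquad y\in h''(\ev,d,x).
\]
Read as conditions on $\pair{\ev,d}$, these define a full subset of~$U$. If
$\pair{\ev',d'}$ is in its trace, then $d'\in\cl(Az)$ by the second condition,
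and $d'\notin A$ by the third. Thus, the trace is contained in $U_{[z]}$.

\Step3 \emph{The interpretation.}
Fix $h$ as in Step~2. Let $U^*$ be the set of $u\in U$ such that $R(u)$ is
full; its trace is $\bigcup_PU_P$. For $u,u'\in U^*$, write $u\approx u'$ if
the symmetric difference of $R(u)$ and $R(u')$ is not full. This is an
$\Lang$-definable equivalence relation. Let $S$ be the set of its full
classes. Then, $S$ is interpretable in $B$ and has dimension~$0$.

For $u\in U_P$ and $u'\in U_{P'}$, the traces of $R(u)$ and $R(u')$ are $U_P$
and~$U_{P'}$. By Lemma~\ref{lem:trace}(1), $u\approx u'$ iff $P=P'$. Hence,
the class of $u$ has trace $U_P$, and it is full because $P$ is thick.
Conversely, every full class meets~$U_A$. We obtain a bijection between $S$
and the line $xy$, definable in the pair.

Finally, consider an $l$-ary relation on $S$ definable in the pair. By
Lemma~\ref{lem:trace}(2), its preimage in $(U_A)^l$ is the trace of an
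$\Lang$-definable set~$Z$. By Lemma~\ref{lem:trace}(1), classes
$s_1,\dotsc,s_l$ satisfy the relation iff $Z\cap(s_1\times\dots\times s_l)$ is
full. This is an $\Lang$-definable condition. Applying this to the graphs of
the operations of $K$, we conclude that $K$ is interpretable in $B$, on the
set $S$ with one element removed.\qed

\section{The geometric case}

\begin{proviso}
In this section $T$ is geometric (that is, $\acl$ is a matroid and
$\exists^\infty$ is eliminated), and $\cl=\acl$.
\end{proviso}

Elementary substructures are now closed, so $\Td$ is the theory of all proper
dense elementary pairs. In the next statement we do not distinguish between
infinite indices.

\begin{thm}\label{thm:group}
Assume that $T$ expands a group. Two models $\pair{B,A}$ and $\pair{B',A'}$ of
$\Td$ are elementarily equivalent iff $[B:A]=[B':A']$. Moreover, exactly one
of the following holds.
\begin{enumerate}
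\item $\Td$ is complete, and the index is always infinite.
\item For some prime power $q$, the indices which occur are
$q,q^2,q^3,\dotsc,\infty$. In this case, the division ring of
Theorem~\ref{thm:geometry} is $\mathbb F_q$, and the group has finite
exponent.
\end{enumerate}
In particular, if the group has unbounded exponent, then $\Tnd$ is complete
for every~$n$.
\end{thm}
\begin{proof}
$T$ is unidimensional and not degenerate. A pair of infinite codimension has
infinite index, because coset representatives generate $B$ over~$A$. This
settles the case when $\Td$ is complete. Assume that it is not; then, $T$ has
a universal family and is linear.

\begin{claim}\label{cl:index}
If $\pair{B,A}\models\Td$ and $\rk(B/A)=1$, then $[B:A]\leq|T|$.
\end{claim}
Fix $x\in B\setminus A$. For each $u\in B$, choose $\cv_u\subset A$ with
$u\in\cl(\cv_ux)$, and $t_u\notin\cl(\cv_ux)$. Let $\ev_u$ and $d_u$ witness
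linearity for the curve $(x,u\cdot t_u;\cv_ut_u)$, with $\ev_u$ free. By
Existence, we may assume that the concatenation of all the tuples $t_u\ev_u$
is free over~$B$. Let $D$ consist of $A$ and of all the $t_u$, $\ev_u$,
and~$d_u$. Then, $x\notin\cl(D)$. Take an automorphism $v\mapsto v'$ of $\M$
over $D$ such that $x'\notin\cl(Dx)$, and put $\delta_u:=u\cdot(u')^{-1}$.

We show that $\delta_u\in\cl(x,x')$; we omit the subscript~$u$. We have
$u\cdot t\in\cl(\ev,d,x)\setminus\cl(\ev,x)$, and hence
$d\in\cl(\ev,x,u\cdot t)$. Applying the automorphism,
$d\in\cl(\ev,x',u'\cdot t)$. Therefore,
\[
\delta=(u\cdot t)\cdot(u'\cdot t)^{-1}\in\cl(x,x',\ev,u'\cdot t).
\]
The tuple $\pair{\ev,t}$ is free over $\cv,x,x'$, and hence so is
$\pair{\ev,u'\cdot t}$. Since also $\delta\in\cl(\cv,x,x')$, we obtain
$\delta\in\cl(x,x')$.

If $u,v\in B$ and $\delta_u=\delta_v$, then $w:=v^{-1}\cdot u$ satisfies
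$w=w'$. Hence, $w\in\cl(Dx)\cap\cl(Dx')=\cl(D)$. This forces $w\in A$, since
otherwise $x\in\cl(Aw)\subseteq\cl(D)$. Thus,
$[B:A]\leq|\acl(x,x')|\leq|T|$, proving the claim.

\smallskip
Claim~\ref{cl:index} applies to all the models of the complete theory of pairs
of codimension~$1$. By compactness, their index is a finite number $q\geq2$.
A pair of finite codimension $k$ is refined by a chain of $k$ pairs of
rank~$1$, each of codimension $1$ by Lemma~\ref{lem:universal}(1). Hence, its
index is~$q^k$. Therefore, index and codimension determine each other, and
Theorem~\ref{thm:main} gives the classification. Each point is a union of
$q-1$ cosets of $A$, so each line has $(q^2-1)/(q-1)=q+1$ points. Thus, $K$
has $q$ elements, and $q$ is a prime power.

Finally, let $\pair{B,A}$ be $\omega$-saturated of index~$q$. For
$x\in B\setminus A$ we have $x^{q!}\in A\cap\acl(x)=\acl(\emptyset)$. By
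Corollary~\ref{cor:outside}, $x^{q!}\in\acl(\emptyset)$ for every $x\in\M$.
Hence, the definable set of $q!$th powers is finite. Since it is closed under
taking powers, the group has finite exponent.
\end{proof}

The hypothesis $\cl=\acl$ is necessary. In Example~\ref{ex:first}(4) with
$K=\mathbb Q$, the group is torsion-free and $\Td$ is incomplete.

A geometric theory is \intro{surgical} \cite{gagelman} if, for every definable
equivalence relation on a definable set $X$, only finitely many classes have
the dimension of~$X$. Strongly minimal theories, o-minimal theories, and
theories of $SU$-rank~$1$ are surgical. We say that $T$ has an
\intro{infinite line} if, for some $C$, there is an infinite set of rank $2$
over $C$ whose elements are pairwise free over~$C$. For the following
theories, the universal family can be detected from the matroid alone.

\begin{corollary}\label{cor:surgical}
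Assume that $T$ either is surgical or expands a group. Then, $\Td$ is complete
iff $T$ is unidimensional and one of the following holds:
\begin{enumerate}
\item $T$ has an infinite line;
\item $T$ is degenerate, and $\acl(x)\setminus\acl(\emptyset)$ is infinite for
every $x\notin\acl(\emptyset)$.
\end{enumerate}
\end{corollary}
\begin{proof}
We may assume that $T$ is unidimensional. Let $T$ be degenerate, so that it
has no infinite line. If $\Td$ is incomplete, then (2) fails by
Theorem~\ref{thm:geometry}. If (2) fails for $x$, then, by
Corollary~\ref{cor:outside}, some pair has a finite point, and $\Td$ is
incomplete by Lemma~\ref{lem:universal}(3).

Let $T$ be non-degenerate. If it has no infinite line, then all the lines of a
pair are finite, hence bounded, and $\Td$ is incomplete. Assume that $T$ has
an infinite line $L$ over~$C$. Apply Lemma~\ref{lem:build} to $CL$, and take
an $\omega$-saturated elementary extension of $\pair{N,\cl^N(CI)}$. It has
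infinite codimension, and its geometry has an infinite line. If $\Td$ were
incomplete, the division ring $K$ would therefore be infinite. For a surgical
theory this is impossible because $K$ has dimension~$0$, and for a group it is
impossible by Theorem~\ref{thm:group}.
\end{proof}

The corollary fails for arbitrary geometric theories: the division ring can be
infinite. The example below uses a control function, as in Hrushovski's
$\omega$-categorical constructions (see \cite{wagner}).

\begin{example}
Let $K$ be an infinite field. Given a $K$-vector space $W$ and
$Q\subseteq W\setminus\{0\}$, call $\pair{W,Q}$ \emph{sparse} if every
subspace of finite dimension $m$ contains at most $2^m$ elements of~$Q$. If
two sparse pairs agree on a common subspace $W_0$, then their amalgam
$\pair{W_1\oplus_{W_0}W_2,\,Q_1\cup Q_2}$ is sparse. Indeed, a subspace of
dimension $m$ contained in neither $W_i$ meets each of them in dimension less
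than~$m$.

By iterated amalgamation, there is a sparse $\pair{V,Q}$ such that, for every
finite-dimensional $W\subseteq V$, every finite-dimensional sparse extension
of $\pair{W,Q\cap W}$ embeds in $\pair{V,Q}$ over~$W$. An extension of a given
dimension is described by boundedly many scalars. Hence, this property is
first-order, and we may replace $\pair{K,V,Q}$ by a monster model. By
back-and-forth, linear isomorphisms between finite-dimensional subspaces which
preserve $Q$ are elementary.

Let $T$ be the theory of the structure induced on~$Q$. The span of an
$m$-tuple $\cv$ contains at most $2^m$ elements of $Q$, while by amalgamation
every other element of $Q$ has infinitely many conjugates over~$\cv$. Thus,
$\acl$ is the restriction of the linear span to $Q$, and $T$ is geometric.

Let $W$ be finite-dimensional and $v\in W$. Adjoin to $W$ a new basis vector
$a$, and put $a$ and $v-a$ in~$Q$. The result is sparse, since
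$2^{m-1}+2\leq2^m$ for $m\geq2$, and a new subspace of dimension~$1$ contains
at most the two new elements. Hence,
\begin{equation}\label{eq:sum}
v=a+a'\quad\text{for some }a,a'\in Q\setminus W.
\end{equation}
We use \eqref{eq:sum} three times, with $W$ containing all the vectors chosen
earlier.
\begin{itemize}
\item Given a large $\cv$-definable $X$ and $b\notin\acl(\cv)$, take
$x\in X\setminus\acl(\cv b)$ and $v:=b-x$. Then, $\cv aa'$ links $b$ and~$x$.
Thus, $T$ is unidimensional.
\item Given a curve $(x,y;\cv)$, write $y=\lambda x+v$ with $v$ in the span
of~$\cv$. Then, $x\notin\acl(\cv aa')$ and $y\in Q\cap(Ka+Ka'+Kx)$. Thus, $T$
has a universal family, and $\Td$ is incomplete.
\item Given a free pair $\pair{x,y}$ and distinct scalars $\lambda_i$,
$i<\omega$, write successively $x+\lambda_iy=a_i+a'_i$. Then,
$\{a'_i:i<\omega\}$ is an infinite line over $\{a_i:i<\omega\}$.
\end{itemize}
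\end{example}

\end{document}
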